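# A short proof of rectification for Lie–Rinehart pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pištalo's theorem that dg Lie–Rinehart pairs and strong homotopy Lie–Rinehart pairs have the same Dwyer–Kan localization. The strict model is an action algebroid with a differential given by one formula. General morphisms are made linear by one factorization lemma. We make no finiteness assumption, and we show that the right adjoint used in the original proof need not exist in this generality.

## 1. The theorem

Let $k$ be a field of characteristic zero. Cdgas are non-positively graded, modules are unbounded, and differentials have degree $1$. We consider three categories of pairs $(A,M)$, with $A$ a semi-free cdga and $M$ a cell $A$-module, both on arbitrarily many generators:

- $\mathcal S$: dg Lie–Rinehart (LR) pairs and their morphisms;
- $\mathcal L$: strong homotopy (SH) LR pairs and linear SH morphisms;
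- $\mathcal G$: SH LR pairs and all SH morphisms.

A morphism $(A,M)\to(B,N)$ is a *weak equivalence* if its underlying maps $B\to A$ and $M\to A\otimes_BN$ are quasi-isomorphisms.

**Theorem.** *The inclusions $\mathcal S\to\mathcal L\to\mathcal G$ induce equivalences of Dwyer–Kan localizations. The first has a left adjoint whose unit and counit are weak equivalences.*

**Previous work.** The theorem is due to Pištalo [P2, Theorems 15 and 17], whose proof is the only one I know. The cobar construction goes back to Quillen [Q]. Versions for algebroids over a fixed base are due to Nuiten [N] and Calaque–Campos–Nuiten [CCN]. The proof in [P2] has four steps:

1. Construct free LR pairs on anchored modules by generators and relations, extending [K].
2. Check by an unshuffle computation that the cobar differential descends through these relations.
3. Show that the unit is a quasi-isomorphism, using a spectral sequence and transfinite induction over Hall trees.
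4. Write down a right adjoint to $\mathcal L\to\mathcal G$.

**What is new.** Section 3 constructs the same left adjoint without steps 1–3. We impose no relations, so nothing has to descend, and $d^2=0$ follows from the Bianchi identity. Maschke's theorem then shows that the result is $M$ plus a sum of disks. This gives the quasi-isomorphism and the cell structure at once.

Step 4 is brief, but it fails for infinitely generated bases: no right adjoint with the required counit exists (Proposition 6). Section 4 replaces it with an argument that covers all semi-free bases.

From [P1, P2] we use only definitions. Besides elementary homotopical algebra and the two classical constructions recalled in §2.3, the only input is Quillen's theorem for *abelian* Lie algebras over $k$.

## 2. Definitions

### 2.1. Standard facts

A *trivial fibration* is a surjective quasi-isomorphism. A cdga is semi-free exactly when it is polynomial as a graded algebra (order the generators by decreasing degree). Semi-free cdgas lift against trivial fibrations. Every cdga map $A\to B$ factors as a polynomial extension $A\subset A[y]$ followed by a trivial fibration.

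A *cell module* has a well-ordered basis in which the differential of each vector involves only earlier vectors. Examples are $\Omega_{A[y]/A}$ and sums of *disks*, a disk being free on two elements $e,de$. Cell modules are closed under extensions, tensor products and base change.

If $M$ is a summand of a cell module, then $M\otimes_A-$ preserves quasi-isomorphisms and $\operatorname{Hom}_A(M,-)$ preserves trivial fibrations. This applies to the symmetric powers
$$S^nM:=\operatorname{Sym}^n_A(M[1]).$$
It also shows that $N\to A\otimes_BN$ is a quasi-isomorphism when $B\to A$ is one and $N$ is a cell module. Hence weak equivalences satisfy two-out-of-three.

### 2.2. SH pairs

Given a basis $e_i$ of $M$, take variables $t^i$ of degree $1-|e_i|$. For a graded vector space $P$, let $P[[t]]$ be the graded space of formal sums $\sum_\mu t^\mu p_\mu$ over all monomials $t^\mu$. Let $P[[t]]_+$ consist of the series without constant term. Operations on $P$ extend to $P[[t]]$ by the Koszul sign rule. The *weight* of a monomial is its number of factors. Put
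$$C=A[[t]]=\prod_{n\ge0}\operatorname{Hom}_A(S^nM,A).$$

This algebra is the inverse limit of its quotients with finitely many variables and bounded weight. Continuous maps are thus the morphisms of pro-algebras used in [P1, P2]. All our homomorphisms and derivations of such algebras are continuous and do not lower weight. One is specified by its restriction to $A$ and its values on the $t^i$, subject only to the condition

$(*)$ these values have no constant term, and each monomial occurs in only finitely many of them.

An *SH structure* on $(A,M)$ is a square-zero derivation $d_C=d_0+d_1+\cdots$ of degree $1$. Here $d_n$ raises weight by $n$, and $d_0$ is induced by the differentials of $A$ and $M$. We call $(C,d_C)$ the *CE algebra* of the pair.

An *SH morphism* $(A,M)\to(B,N)$ is a dg algebra map $f:B[[s]]\to A[[t]]$. Its weight-preserving part $\operatorname{gr}f$ encodes the underlying maps $B\to A$ and $M\to A\otimes_BN$. It is *linear* if $f(B)\subset A$.

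Write $T_A=\operatorname{Der}(A)$, $\partial_i=\partial/\partial t^i$ and $c^i=d_Ct^i$. Then
$$d_C=d_A+\alpha+\delta,\qquad \alpha\in T_A[[t]]_+,\qquad \delta=\sum_i c^i\partial_i,$$
where $d_A$ and the anchor $\alpha$ act on coefficients. By $(*)$, the operator $\delta$ acts on $P[[t]]$ for every $A$-module $P$, naturally in $P$. The equation $d_C^2|_A=0$ reads
$$\delta\alpha+[d_A,\alpha]+\tfrac12[\alpha,\alpha]=0.\tag{1}$$

### 2.3. Dg pairs

A *dg LR algebra* over $A$ is a dg $A$-module $P$ with a dg Lie bracket over $k$ and an anchor $\rho:P\to T_A$. The anchor preserves both structures, and
$$[p,ap']=\rho(p)(a)\,p'+(-1)^{|a||p|}a[p,p'].$$
We use two classical constructions [HM], [N, §2].

*Action algebroids.* If a (dg) Lie algebra $\mathfrak g$ acts on $A$ by derivations, then $A\otimes\mathfrak g$ is a (dg) LR algebra. Maps $A\otimes\mathfrak g\to P$ correspond to Lie maps $\mathfrak g\to P$ over $T_A$.

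*Pullbacks.* For $\phi:B\to A$ and a dg LR algebra $N$ over $B$, put
$$\phi^!N=\Big\{\big(v,\textstyle\sum a_j\otimes n_j\big)\in T_A\oplus(A\otimes_BN)\ :\ v\circ\phi=\sum a_j\,\phi\circ\rho(n_j)\Big\}.$$
The anchor is the first projection. The bracket and differential are computed on representatives in $T_A\ltimes(A\otimes_kN)$. They are well defined because this semidirect product acts on $A\otimes B$, and $\phi^!N$ is the stabilizer of $J=\ker(A\otimes B\to A)$ modulo its ideal $J\cdot(A\otimes_kN)$. A morphism of dg pairs $(A,P)\to(B,N)$ is a map $\phi$ together with a dg LR map $P\to\phi^!N$.

Fix an SH pair $(A,M)$. A *twisting element* in a dg LR algebra $P$ over $A$ is an element $\tau\in P[[t]]_+$ of degree $1$ with
$$\rho\tau=\alpha,\qquad \delta\tau+d\tau+\tfrac12[\tau,\tau]=0.\tag{2}$$

The inclusion $\mathcal S\to\mathcal L$ transposes morphisms and gives a dg pair $(B,N)$ its usual CE differential on $D=B[[s]]$. This is the differential for which $\theta=\sum s^je_j$ is a twisting element:
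$$d_Db=d_Bb+\rho(\theta)(b),\qquad \sum_j(d_Ds^j)e_j=-d\theta-\tfrac12[\theta,\theta].\tag{3}$$

## 3. The equivalence $\mathcal S\to\mathcal L$

Fix an SH pair $X=(A,M)$ with the notation of §2.2. This section does not use that $A$ is semi-free.

**Lemma 1.** *Linear morphisms over $\phi:B\to A$ from $X$ to a dg pair $(B,N)$ correspond naturally to twisting elements in $\phi^!N$.*

*Proof.* By $(*)$, a graded algebra map $f:D\to C$ extending $\phi$ is the same as an element
$$\nu=\sum_j f(s^j)\otimes e_j\in(A\otimes_BN)[[t]]_+$$
of degree $1$. By (3), $f$ commutes with the differentials on $B$ exactly when $\tau=(\alpha,\nu)$ has coefficients in $\phi^!N$.

In that case, the first component of $\delta\tau+d\tau+\frac12[\tau,\tau]$ vanishes by (1). The second is
$$\sum_j(\delta+d_A+\alpha)f(s^j)\otimes e_j+(f\otimes1)\big(d\theta+\tfrac12[\theta,\theta]\big)=\sum_j(d_Cf-fd_D)(s^j)\otimes e_j .$$
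It vanishes exactly when $f$ also commutes with the differentials on the $s^j$. Finally, composing with a morphism of dg pairs applies its module map to $\nu$, which gives naturality. ∎

We therefore look for a universal twisting element. Let $\mathfrak g$ be the free graded Lie algebra on symbols $w_\mu$ of degree $1-|t^\mu|$, one for each nonconstant monomial. Put $\tau=\sum t^\mu w_\mu$. The equation $\rho\tau=\alpha$ defines an action of $\mathfrak g$ on $A$. Set
$$Q=A\otimes\mathfrak g,\qquad d\tau=-\delta\tau-\tfrac12[\tau,\tau].\tag{4}$$
Comparing coefficients in (4) defines each $dw_\mu$ as a finite sum in $Q$.

**Lemma 2.** *Formula (4) makes $Q$ a dg LR algebra. For every dg LR algebra $P$ over $A$, the rule $g\mapsto g\tau$ is a bijection from dg LR maps $Q\to P$ to twisting elements in $P$.*

*Proof.* By freeness, $d$ extends to a Lie derivation $\mathfrak g\to Q$. Extend it to $A\otimes\mathfrak g$ by the Leibniz rule. By (1), the identity $\rho(dp)=[d_A,\rho p]$ holds for $p=w_\mu$. Hence it holds on $\mathfrak g$, and then on $Q$. This identity makes
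$$d[p,p']-[dp,p']-(-1)^{|p|}[p,dp']$$
$A$-bilinear. The expression vanishes on $\mathfrak g\times\mathfrak g$, so $d$ is a derivation of the bracket of $Q$.

To see that $d^2=0$, put $\nabla=d+[\tau,-]$ and $F=d\tau+\frac12[\tau,\tau]$. The Jacobi and Leibniz identities give
$$\nabla F=d^2\tau,\qquad \partial_iF=(-1)^{|t^i|}\nabla\partial_i\tau .$$
Moreover, $\nabla$ obeys the Leibniz rule over $C$ with respect to $d_A+\alpha$. By (4), we have $F=-\sum c^i\partial_i\tau$ and $\delta F=-\delta^2\tau=-\sum(\delta c^i)\partial_i\tau$. Since $|c^i|=|t^i|+1$,
$$d^2\tau=\nabla F=-\sum_i\big((d_A+\alpha)c^i\big)\partial_i\tau+\delta F=-\sum_i(d_C^2t^i)\,\partial_i\tau=0 .$$
So the $A$-linear derivation $d^2$ kills the generators, and is zero.

Graded LR maps $g:Q\to P$ correspond to elements $g\tau\in P[[t]]_+$ of degree $1$ with anchor $\alpha$. Such a map commutes with $d$ exactly when it does so on the $w_\mu$. This is equation (2) for $g\tau$. ∎

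For a dg Lie algebra $L$, let $\Omega(L)$ denote Quillen's bar–cobar construction, the free Lie algebra on $\operatorname{Sym}^{\ge1}(L[1])[-1]$. If $L$ is abelian, its differential is induced by $d_L$ and the reduced coproduct. In that case
$$\Omega(L)=\bigoplus_{n\ge1}\Lambda(n)\otimes_{\Sigma_n}L^{\otimes n},$$
where the $\Lambda(n)$ are finite complexes of $k[\Sigma_n]$-modules independent of $L$, and $\Lambda(1)=k$.

Quillen proved that $\Omega(L)\to L$ is a quasi-isomorphism for $L$ concentrated in negative degrees ([Q, Appendix B], [FHT, Theorem 22.9]). Take $L$ abelian of dimension $n$ with zero differential, and pass to the multilinear part. This shows that $\Lambda(n)$ is acyclic for $n\geq2$.

**Lemma 3.** *The map $e_i\mapsto w_{t^i}$ identifies $M$ with a direct summand of the dg module $Q$, with complement a sum of disks.*

*Proof.* Give $w_\mu$ the weight of $t^\mu$, and let $Q_n=A\otimes\mathfrak g_{\le n}$. By (4), $d$ preserves this filtration.

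In the associated graded, the anchor terms of the bracket disappear, as does the weight-raising part of $\delta$. The $w_\mu$ are dual to the monomials, so they span $\bigoplus_{n\geq1}S^nM[-1]$. The two remaining terms of (4) are the transposes of $d_0$ and of the product of $C$, that is, the differential induced by $d_M$ and the reduced coproduct. Thus $\operatorname{gr}Q$ is the $A$-linear version of $\Omega$ applied to the abelian Lie algebra $M$:
$$Q_1=M,\qquad Q_n/Q_{n-1}=\Lambda(n)\otimes_{\Sigma_n}M^{\otimes_An}.$$

Let $n\ge2$. By Maschke's theorem, the acyclic complex $\Lambda(n)$ is the cone of the identity of a graded $\Sigma_n$-module $Z$. Hence $Q_n/Q_{n-1}$ is the cone of the identity of the graded-free module $Z\otimes_{\Sigma_n}M^{\otimes_An}$. Such a cone is a sum of disks, since the shifted basis vectors $e$ and their differentials $de$ form a basis. Lifting the vectors $e$ to $Q_n$ gives $Q_n=Q_{n-1}\oplus(\text{disks})$. ∎

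By Lemma 3, the pair $(A,Q)$ lies in $\mathcal S$, and the linear morphism $\eta:X\to(A,Q)$ defined by $\tau$ is a weak equivalence. By Lemmas 1 and 2, every linear morphism from $X$ to a dg pair factors through $\eta$ by a unique morphism of dg pairs. So $X\mapsto(A,Q)$ is left adjoint to the inclusion, with unit $\eta$.

By two-out-of-three, this functor preserves weak equivalences. The triangle identity shows that the counit is a weak equivalence too. The adjunction therefore becomes an equivalence after localization.

## 4. The equivalence $\mathcal L\to\mathcal G$

In this section arrows are maps of CE algebras, so we work with $\mathcal L^{\rm op}\subset\mathcal G^{\rm op}$. An inclusion of variables is always linear. We will replace every morphism by such an inclusion, first one morphism at a time and then coherently.

### 4.1. One morphism

**Lemma 4.** *Let $C=A[[t]]$ and $D=B[[s]]$ be the CE algebras of $(A,M)$ and $(B,N)$. Every morphism $f:C\to D$ factors through a CE algebra as*
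$$C\ \subset\ E=A[y][[t,u]]\ \xrightarrow{\ q\ }\ D,$$
*where $q$ is a weak equivalence sending the variables $y$ into $B$, and the basis vectors dual to the variables $u$ span a cell submodule $K$. In particular, $q$ is linear if $f$ is.*

The proof is the familiar weight-by-weight argument of homological perturbation theory; compare [P2, §5].

*Proof.* **Step 1: factor $\operatorname{gr}f$.** Factor $A\to B$ as $A\subset A'=A[y]$ followed by a trivial fibration $p:A'\to B$. Since $B$ is semi-free, $p$ has a section, which makes $A'$ a $B$-algebra. Put $M_1=A'\otimes_AM$ and $N_1=A'\otimes_BN$.

The map $N\to B\otimes_AM$ lifts along the trivial fibration $M_1\to B\otimes_AM$. This gives a map $N_1\to M_1$. The module $P=\operatorname{Cone}(\mathrm{id}_{M_1})[-1]$ is a sum of disks and surjects onto $M_1$. So we obtain a surjection
$$M'=N_1\oplus P\longrightarrow M_1 .$$
Its kernel $K$ is an extension of $N_1$ by $M_1[-1]$, hence a cell module.

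Choose a basis of $M'$ consisting of lifts of the basis of $M_1$ and a basis of $K$. Let $t,u$ be the dual variables. Then $E=A'[[t,u]]$ has a differential $d_0$ extending that of $(C,d_0)$. The quasi-isomorphisms $p$ and $N\subset B\otimes_{A'}M'$ define a map $q_0:(E,d_0)\to(D,d_0)$ extending $\operatorname{gr}f$.

Define $q$ to be $f$ on $C$ and $q_0$ on the variables $y,u$. It remains to extend $d_C$ to a differential on $E$ that has weight-preserving part $d_0$ and makes $q$ a chain map.

**Step 2: the obstruction complex.** Let $\mathcal D_n(D)$ be the complex of derivations $E\to D$ along $q_0$ that vanish on $C$ and raise weight by exactly $n$. Its differential is $[d_0,-]$. Define $\mathcal D_n(E)$ likewise, along the identity. We claim that
$$q_0:\mathcal D_n(E)\to\mathcal D_n(D)\quad\text{is a trivial fibration.}\tag{5}$$

Restriction to $A'$ gives an exact sequence
$$0\to\operatorname{Hom}_B\big(S^{n+1}N,\,B\otimes_{A'}K[1]\big)\to\mathcal D_n(D)\to\operatorname{Hom}_B\big(S^nN,\operatorname{Der}_A(A',B)\big)\to0,$$
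whose outer terms record the values on $u$ and on $y$. There is the same sequence for $\mathcal D_n(E)$, with $(A',M')$ in place of $(B,N)$. On each outer term, $q_0$ is a composite
$$\operatorname{Hom}_{A'}(S^mM',U)\to\operatorname{Hom}_{A'}(S^mN_1,U)=\operatorname{Hom}_B(S^mN,U)\to\operatorname{Hom}_B(S^mN,\bar U).$$
Here $U\to\bar U$ is either $K[1]\to B\otimes_{A'}K[1]$ or $\operatorname{Der}_A(A',A')\to\operatorname{Der}_A(A',B)$.

Both of these are trivial fibrations, because $K$ and $\Omega_{A'/A}$ are cell modules. Hence so is the second arrow of the composite. The first arrow is one because $P$ is contractible, which makes $S^mN_1$ a summand of $S^mM'$ with contractible complement. The five lemma gives (5).

**Step 3: correct the differential.** Let $\tilde d$ be the derivation of $E$ equal to $d_C$ on $C$ and to $d_0$ on $y,u$. The two errors $\tilde d^{\,2}$ and $\varepsilon=q\tilde d-d_Dq$ vanish on $C$ and raise weight by at least $1$.

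Suppose that they raise weight by at least $n\ge1$. Let $z\in\mathcal D_n(E)$ and $w\in\mathcal D_n(D)$ be their parts of weight $n$. The identities $[\tilde d,\tilde d^{\,2}]=0$ and $d_D\varepsilon+\varepsilon\tilde d=q\tilde d^{\,2}$ give
$$[d_0,z]=0,\qquad [d_0,w]=q_0z .$$
By (5), there is $\xi\in\mathcal D_n(E)$ with $[d_0,\xi]=z$ and $q_0\xi=w$. After replacing $\tilde d$ by $\tilde d-\xi$, both errors raise weight by at least $n+1$.

The successive corrections have increasing weight, so their sum converges and satisfies $(*)$. The limit is the required differential. ∎

### 4.2. All morphisms at once

We use the universal property of Dwyer–Kan localization among $\infty$-categories, and work in a universe in which our categories are small.

For a category $\mathcal C$ with weak equivalences, let $\operatorname{sd}\mathcal C$ be its category of chains. The objects are functors $\sigma:[n]\to\mathcal C$. A morphism $\sigma'\to\sigma$ is an increasing injection $i$ with $\sigma'=\sigma i$. The last vertex functor $\ell:\operatorname{sd}\mathcal C\to\mathcal C$ sends $\sigma$ to $\sigma(n)$. Call a morphism of chains a weak equivalence if its image under $\ell$ is one.

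The next lemma is a standard variant of a theorem of Joyal (compare [Ker, Tag 04JV]). We include the proof.

**Lemma 5.** *The functor $\ell$ induces an equivalence of localizations.*

*Proof.* Let $\mathcal E$ be a cocomplete $\infty$-category, and let $F:\operatorname{sd}\mathcal C\to\mathcal E$ invert the arrows that $\ell$ sends to identities. Its left Kan extension is $\ell_!F(c)=\operatorname{colim}_{\ell/c}F$.

An object of $\ell/c$ is a chain $\sigma$ with an arrow $\ell\sigma\to c$. Appending this arrow to the chain defines an endofunctor $T$ of $\ell/c$, with natural maps $\sigma\to T\sigma\leftarrow(c)$. So $\ell/c$ is weakly contractible, and $FT$ is equivalent to a constant functor. Consider
$$F(c)\to\operatorname{colim}F\to\operatorname{colim}FT\to\operatorname{colim}F .$$
The last two arrows compose to the identity. The first two compose to $F(c)\to FT(c)\to\operatorname{colim}FT$, which is an equivalence. Hence all three are equivalences.

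Thus the unit $F\to\ell^*\ell_!F$ is an equivalence on chains of length zero. It is then one on every chain $\sigma$, because both sides invert $(\ell\sigma)\to\sigma$. Since $\ell^*$ is conservative, the counit is also an equivalence. So $\ell^*$ identifies functors on $\mathcal C$ with functors $F$ as above.

Every object and arrow of $\mathcal C$ lies in the image of $\ell$. The identification therefore restricts to functors that invert weak equivalences and land in a given full subcategory of $\mathcal E$. As every $\infty$-category embeds in a cocomplete one, the lemma follows. ∎

We now resolve $\ell$ by the usual Reedy induction. For a chain $\sigma:[n]\to\mathcal G^{\rm op}$ and $\emptyset\ne I\subseteq[n]$, let $\sigma_I$ be the corresponding face. We construct a CE algebra and a weak equivalence
$$q_\sigma:\ R(\sigma)=k[y_I][[u_I]]_{\emptyset\neq I\subseteq[n]}\longrightarrow\sigma(n),$$
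where $y_I$ and $u_I$ are families of variables, with the following properties.

- **(a)** The variables indexed by subsets of $I$ form a dg subalgebra, a copy of $R(\sigma_I)$. On it, $q_\sigma$ is $q_{\sigma_I}$ followed by $\sigma(\max I)\to\sigma(n)$.
- **(b)** The basis vectors dual to $u_{[n]}$ span a cell submodule $K_\sigma$.
- **(c)** If all arrows of $\sigma$ are linear, then $q_\sigma$ is linear.

Suppose this has been done for shorter chains. Let $C$ be the algebra on the variables with $I\ne[n]$, so that $C=k$ if $n=0$. Property (a) prescribes a derivation $d$ of $C$ and a map $f:C\to\sigma(n)$. These prescriptions are consistent, by (a) for the faces. We have $d^2=0$ and $fd=df$, because every variable lies in some $R(\sigma_I)$. If the arrows of $\sigma$ are linear, then so is $f$, by (c) for the faces.

The base of $C$ is polynomial, hence semi-free. A variable of $u_I$ can occur in $du_{I'}$ only if $I\subseteq I'$. Filtering by $|I|$ therefore exhibits the module of $C$ as a finite iterated extension of base changes of the $K_{\sigma_I}$. So this module is a cell module, and $C$ is a CE algebra.

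Apply Lemma 4 to $f$, and call the new variables $y_{[n]},u_{[n]}$. This gives $R(\sigma)$ and $q_\sigma$ satisfying (a)–(c), and completes the induction.

Inclusions of variables make $R$ a functor to $\mathcal L^{\rm op}$. We thus have
$$\operatorname{sd}\mathcal L^{\rm op}\longrightarrow\operatorname{sd}\mathcal G^{\rm op}\xrightarrow{\ R\ }\mathcal L^{\rm op}\longrightarrow\mathcal G^{\rm op}.$$
By (a), $q$ is a natural weak equivalence from the composite of the last two functors to $\ell$. In particular, $R$ preserves weak equivalences. By (c), $q$ is also a natural weak equivalence, within $\mathcal L^{\rm op}$, from the composite of the first two functors to $\ell$.

By Lemma 5, both composites become equivalences after localization. Then $R$ has both a left and a right inverse, so all three functors become equivalences. **This proves the Theorem.** ∎

## 5. Two complements

Neither is used above. The first explains why Section 4 is needed.

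**Proposition 6.** *The inclusion $\mathcal L\to\mathcal G$ has no right adjoint whose counit is a weak equivalence.*

*Proof.* Let $A=k[x_1,x_2,\dots]$ and $D=k[v][[s]]$, with all variables in degree zero and zero differentials. These are the CE algebras of $(A,0)$ and of an abelian pair of rank one over $k[v]$. Define a morphism $f:A\to D$ by $f(x_n)=v^ns$.

Such an adjoint would give a factorization $f=g\epsilon$, with $\epsilon:A\to A'[[t]]$ a weak equivalence and $g:A'[[t]]\to D$ linear. The map $g:A'\to k[v]$ factors through $H^0(A')\cong A$, where it sends each $x_n$ to $0$. So $g(A')=k$.

By $(*)$, only finitely many $g(t^i)$ are nonzero modulo $s^2$. Hence the image of $g$ in $D/(s^2)$ is finite-dimensional over $k$. But it contains every $v^ns$, a contradiction. ∎

In this example, the formula preceding [P2, Theorem 17] sends infinitely many formal variables $\xi_n^*$ to $v^ns$, which violates $(*)$.

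**Arbitrary modules.** The left adjoint of Section 3 also exists with no hypothesis on $A$ or $M$, as stated in [P2, Theorem 15(1)]. In that setting, $M$ is an $L_\infty$-algebra with an $A$-multilinear anchor $\Gamma:M\rightsquigarrow T_A$.

Consider a linear morphism $f$ to a dg pair $(B,N)$. Its two defining conditions [P2, Definition 9] say that $(\Gamma,f)$ takes values in $\phi^!N$ and satisfies the second component of the $L_\infty$-morphism equation. The first component is the equation for $\Gamma$. So linear morphisms are the $A$-multilinear $L_\infty$-morphisms $M\rightsquigarrow\phi^!N$ lifting $\Gamma$.

Let $\tau_n:\operatorname{Sym}_k^n(M[1])\to\mathfrak h[1]$ be the universal $L_\infty$-morphism to a dg Lie algebra, given by the cobar construction over $k$. Then $\Gamma$ makes $\mathfrak h$ act on $A$. Divide $A\otimes\mathfrak h$ by the smallest dg submodule that is a Lie ideal and contains the shifts of all
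$$\tau_n(am_1,m_2,\dots,m_n)-a\,\tau_n(m_1,\dots,m_n).$$
These elements have zero anchor, so the quotient is a dg LR algebra. It has the required universal property by construction.
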